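# Polynomial multiple recurrence for two ergodic transformations that need not commute

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ and $S$ be ergodic transformations of the same probability space, with $T$ of zero entropy. We prove that every set of positive measure is multiply recurrent along any finite family of linear iterates of $T$ together with any finite family of nonlinear polynomial iterates of $S$ vanishing at the origin. No commutativity is assumed. Frantzikinakis and Host obtained recurrence for one iterate of each kind, and Huang, Shao and Ye proved that the corresponding averages converge for arbitrary families. We show that their limit is positive almost everywhere on the given set. The main step is a recurrence theorem for unrelated points of unrelated pro-nilsystems.

**Keywords:** multiple recurrence, zero entropy, nilsystems, noncommuting transformations

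## 1. Introduction and statements of results

### 1.1. Introduction

The polynomial Szemerédi theorem of Bergelson and Leibman has the following ergodic form.

**Theorem 1.1** ([1]). *Let $T_1,\dots,T_m$ be commuting transformations of $(X,\mu)$, and let $p_1,\dots,p_m$ be integer polynomials vanishing at $0$. If $\mu(A)>0$, then*
$$\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\mu\big(A\cap T_1^{-p_1(n)}A\cap\dots\cap T_m^{-p_m(n)}A\big)>0 .$$

Without commutativity this fails already for two transformations [4, p. 40]. Frantzikinakis and Host [3] discovered that it survives for the pair $T^n,S^{q(n)}$ when $T$ has zero entropy and $\deg q\ge2$. Huang, Shao and Ye [11] then proved mean convergence for patterns of arbitrary length built from such iterates of ergodic $T$ and $S$. To our knowledge, recurrence for these longer patterns has remained open.

We establish it in Theorem 1.6, under the hypotheses of [11]. The main ingredient is the following result, which is a special case of Theorem 2.5.

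**Theorem 1.2.** *For $1\le i\le m$, let $(Z_i,\mu_i,R_i)$ be a pro-nilsystem, $p_i$ a nonconstant integer polynomial with $p_i(0)=0$, and $E_i\subseteq Z_i$ a Borel set. There are conull sets $\Omega_i\subseteq Z_i$ with the following property. For every choice of points $z_i\in E_i\cap\Omega_i$, the limiting distribution of*
$$\big(R_1^{p_1(n)}z_1,\dots,R_m^{p_m(n)}z_m\big)_{n\ge1}$$
*gives positive measure to $E_1\times\dots\times E_m$.*

The conclusion holds for every tuple in a product of conull sets, so it applies to any coupling of the measures $\mu_i$. This takes the place of commutativity.

### 1.2. Definitions and notation

Probability spaces are Lebesgue spaces, and transformations are invertible and measure preserving. An *integer polynomial* takes integer values on $\mathbb Z$. We write $\mathbb E_{n\in I}$ for the average over a finite set $I$.

An *$s$-step nilsystem* is a translation on $G/\Gamma$, where $G$ is an $s$-step nilpotent Lie group and $\Gamma$ is a cocompact lattice. A *pro-nilsystem* is a topological inverse limit of a sequence of **ergodic** nilsystems, possibly of unbounded step. It is minimal and uniquely ergodic. A continuous function on it has *finite level* if it factors through one of these nilsystems. Such functions are uniformly dense among the continuous functions. For ergodic $T$, the join $\mathcal Z_\infty(T)$ of the Host–Kra factors is isomorphic to a pro-nilsystem [10].

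A *basic nilsequence* has the form $F(R^nz)$, where $F$ is continuous on a nilsystem, which may be taken ergodic. For $D\ge1$, let $\mathcal N_D$ be the uniform closure of the basic nilsequences of step at most $D$. Let $\mathcal N_0$ be the uniform closure of the periodic sequences, and $\mathcal N$ that of $\bigcup_D\mathcal N_D$. These are shift-invariant algebras, closed under conjugation.

Every $u\in\mathcal N$ has a mean $\mathsf M(u)$, which is the limit of its averages over any intervals with lengths tending to infinity. Orthogonality refers to the inner product $\mathsf M(u\bar v)$. A *weight* is a nonnegative basic nilsequence $b$ with $b(0)>0$. Products of weights are weights.

Given $Z_i,R_i,p_i$ as in Theorem 1.2 and $z\in Z=\prod Z_i$, put $\mathbf z(n)=(R_i^{p_i(n)}z_i)_i$. For $F\in C(Z)$, the sequence $F\circ\mathbf z$ belongs to $\mathcal N$ (see (C) below). Each weight $b$ therefore defines a finite measure $\lambda_{z,b}$ on $Z$ by
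$$\int F\,d\lambda_{z,b}=\mathsf M\big(b\cdot F\circ\mathbf z\big).$$
The limiting distribution in Theorem 1.2 is $\lambda_{z,1}$.

### 1.3. Background

The three results closest to ours are the following.

**Theorem 1.3** (Frantzikinakis–Host [3, Theorem 1.3]). *Let $T,S$ be transformations of $(X,\mu)$, with $T$ of zero entropy. Let $q\in\mathbb Z[t]$ satisfy $\deg q\ge2$ and $q(0)=0$. For every measurable $A$ and $\varepsilon>0$, the inequality*
$$\mu(A\cap T^{-n}A\cap S^{-q(n)}A)\ge\mu(A)^3-\varepsilon$$
*holds on a set of $n$ of positive lower density.*

**Theorem 1.4** (Huang–Shao–Ye [11]). *Let $T,S$ be ergodic, with $T$ of zero entropy. Let $c_1,\dots,c_k$ be nonzero integers and $q_1,\dots,q_l$ integer polynomials of degree at least $2$. For bounded $f_i,g_j$, the averages*
$$\mathbb E_{0\le n<N}\prod_{i=1}^kf_i(T^{c_in}x)\prod_{j=1}^lg_j(S^{q_j(n)}x)$$
*converge in $L^2(\mu)$.*

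**Theorem 1.5** (Huang–Shao–Ye [12]). *Let $T,S$ be minimal homeomorphisms of a compact metric space, and let $q_1,\dots,q_l$ be nonlinear integer polynomials vanishing at $0$. For a residual set of $x$ there are $n_r\to\infty$ such that $T^{n_r}x\to x$ and $S^{q_j(n_r)}x\to x$ for all $j$.*

Theorem 1.3 is proved by showing that the rational Kronecker factors are characteristic. This is false for longer patterns. For instance, if $T=S$ is an irrational rotation and $g(x)=e^{2\pi ix}$, then $\bar g(T^nx)\,\bar g(S^{n^2}x)\,g(S^{n^2+n}x)$ does not depend on $n$. One must therefore work with the full factors $\mathcal Z_\infty(T)$ and $\mathcal Z_\infty(S)$.

The difficulty lies in the inverse limits. Requiring the $S$-orbit of $x$ to return at a finite level confines $n$ to a nil-Bohr set whose frequencies depend on $x$. These frequencies may coincide with frequencies of the $T$-orbit at much deeper levels, in a way that also depends on $x$. This leads to conditional expectations on finite sets of coordinates chosen according to the point, and such expectations need not converge [2].

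We get around this by treating one degree at a time. For ergodic systems, the relations among the parts of *highest* degree do not depend on the base points. A single martingale therefore handles the top layer at all points. The restrictions on $n$ that it requires are passed to the next layer as a weight.

### 1.4. Applications of Theorem 1.2

**Theorem 1.6.** *Let $T,S$ be ergodic transformations of $(X,\mu)$, with $T$ of zero entropy. Let $c_1,\dots,c_k$ be nonzero integers, and let $q_1,\dots,q_l$ be integer polynomials of degree at least $2$ with $q_j(0)=0$. Let $\mu(A)>0$.*

*(i) As $N-M\to\infty$, the averages*
$$\mathbb E_{M<n\le N}\prod_{i=1}^k1_A(T^{c_in}x)\prod_{j=1}^l1_A(S^{q_j(n)}x)$$
*converge in $L^2(\mu)$ to a function that is strictly positive almost everywhere on $A$.*

*(ii) We have*
$$\lim_{N-M\to\infty}\mathbb E_{M<n\le N}\ \mu\Big(A\cap\bigcap_{i=1}^kT^{-c_in}A\cap\bigcap_{j=1}^lS^{-q_j(n)}A\Big)>0 .$$
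*In particular, the measure of this intersection exceeds some $\delta>0$ for a syndetic set of $n$.*

When the transformations are themselves pro-nilsystems, neither their number nor the degrees need be restricted.

**Theorem 1.7.** *The conclusion of Theorem 1.1 holds without commutativity if each $T_i$ is measurably isomorphic to a pro-nilsystem.*

**Remark 1.8.** In Theorem 1.6, the entropy hypothesis cannot be removed [3, Proposition 1.4]. Nor can the degree hypothesis, since Kosloff and Sanadhya [13] showed that recurrence can fail for the pair $T^n,S^n$ with both transformations mixing and of zero entropy. We assume ergodicity, as Theorem 1.4 does. Thus Theorem 1.6 does not contain the nonergodic case of Theorem 1.3 or its explicit lower bound.

We leave two questions open.

**Question 1.9.** Does Theorem 1.6 hold without ergodicity?

**Question 1.10.** Is the limit in Theorem 1.6(ii) bounded below by a positive quantity depending only on $\mu(A)$ and the iterates?

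## 2. Return times in pro-nilsystems

We use four standard facts.

**(A) Structure** ([10, Chapters 10–13]). Let $X=G/\Gamma$ be an ergodic nilsystem, with $Rx=ax$. We may assume that the identity component $G^0$ is simply connected and that $G=\langle G^0,a\rangle$. The terms $G_j$, $j\ge2$, of the lower central series are then connected. Put
$$X^{(0)}=G/G^0\Gamma,\qquad X^{(s)}=G/G_{s+1}\Gamma\quad(s\ge1).$$
These are the largest finite factor and the largest $s$-step factors. The space $X^{(s-1)}$ is the quotient of $X^{(s)}$ by a free action of a torus, induced by $G_s$ if $s\ge2$ and by $G^0$ if $s=1$. The conditional expectation $\mathbb E(\cdot|X^{(s)})$ is given by Haar measure on the fibres and preserves continuity. All of this is compatible with factor maps, and the induced maps between the tori are onto.

Consequently, a pro-nilsystem $Z$ has factors $Z^{(s)}$ with inverse limit $Z$. Here $Z^{(0)}$ is an odometer, possibly finite, and $Z^{(s-1)}=Z^{(s)}/K^{(s)}$ for a compact connected abelian group $K^{(s)}$ acting freely.

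A function $F$ has *frequency* $\chi$ for such an action if $F(\kappa y)=\chi(\kappa)F(y)$. For every character $\chi$, a partition of unity gives a finite-level vector-valued function $u$ of frequency $\chi$ with $|u|=1$.

**(B) Projections** ([9, 10]). The orthogonal projection $P_D:\mathcal N\to\mathcal N_D$ is given on an ergodic nilsystem by
$$P_D\big(F(R^nz)\big)=\mathbb E(F|X^{(D)})(R^nz).$$
It commutes with the shift and is $\mathcal N_D$-linear. It maps weights to weights, because the fibre measures have full support.

**(C) Polynomial sequences** ([10, Chapter 14], [14]). Let $H/\Lambda$ be a nilmanifold with a filtration $H=H_0\supseteq H_1\supseteq\dots\supseteq H_{D+1}=\{1\}$ by rational subgroups, where $[H_i,H_j]\subseteq H_{i+j}$. The polynomial sequences adapted to this filtration form a group. This group contains $h^{q(n)}$ whenever $h\in H_j$ and $q$ is an integer polynomial of degree at most $j$. If $g$ is adapted and $F$ is continuous, then $F(g(n)\Lambda)$ is a basic nilsequence in $\mathcal N_D$.

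In particular, if $F\in C(Z^{(s)})$ and $\deg p=d$, then $F(R^{p(n)}z)\in\mathcal N_{sd}$. This sequence is basic when $F$ has finite level.

When $H$ and the $H_j$ are connected and simply connected, $g$ is adapted exactly when $\log g(n)=\sum_jn^j\xi_j$ with $\xi_j\in\operatorname{Lie}(H_j)$.

**(D) Factorization** ([5, Corollary 1.12 and Theorem 1.19], [14]). In this connected case, every adapted sequence is a product $g_0\,g'(n)\,\rho(n)$ of adapted sequences with the following properties:

- $g_0$ is constant;
- $g'$ takes values in a connected rational subgroup $H'$ and is equidistributed in $H'/(H'\cap\Lambda)$ along every arithmetic progression;
- $\rho$ takes rational values and $\rho(n)\Lambda$ is periodic.

The first lemma uses the fibre-product construction of Green and Tao [5].

**Lemma 2.1.** *Let $X$ be an ergodic nilsystem of step at most $s$, where $s\ge1$. Let $f,f'\in C(X)$ have the same frequency for $K^{(s)}$. Let $p,p'$ be integer polynomials of degree $d\ge1$ with the same leading coefficient. Then for all $z,z'\in X$,*
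$$f(R^{p(n)}z)\,\overline{f'(R^{p'(n)}z')}\in\mathcal N_{sd-1}.$$

*Proof.* If $s=1$, then $f$ and $f'$ are locally constant multiples of one character of the group $X$. The sequence is then a periodic sequence times a polynomial phase of degree less than $d$.

Suppose $s\ge2$. For $j\ge1$, put
$$H_j=G_{\lceil j/d\rceil},\qquad H_j^\square=\{(h,h')\in H_j\times H_j:\ h^{-1}h'\in H_{j+1}\},$$
and put $H_0^\square=G\times G$. This is a rational filtration of $G\times G$. Write $z=y\Gamma$ and $z'=y'\Gamma$. Since $(a,a)\in H_d^\square$ and $(1,a)\in H_{d-1}^\square$, the sequence
$$(a^{p(n)}y,\,a^{p'(n)}y')=(a,a)^{p(n)}\,(1,a)^{p'(n)-p(n)}\,(y,y')$$
is adapted. The last term $H^\square_{sd}$ is the diagonal of $G_s$. It is central and leaves $f\otimes\overline{f'}$ invariant. Divide by it and apply (C). ∎

The next lemma says that substituting a polynomial never lowers the expected degree. Its proof follows the treatment of irrational polynomial sequences in [6].

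**Lemma 2.2.** *Let $X$ be an ergodic nilsystem of step at most $s$, where $s\ge1$. Suppose $f\in C(X)$ has average zero on every $K^{(s)}$-orbit. If $p$ is an integer polynomial of degree $d\ge1$, then $f(R^{p(n)}z)\perp\mathcal N_{sd-1}$ for every $z\in X$.*

*Proof.* Let $v$ be a basic nilsequence of step at most $sd-1$, or a periodic sequence if $sd=1$. It suffices to prove orthogonality to $v$ along each residue class of some modulus.

If $X$ has $M$ components, then $R^M$ is ergodic on each of them. Replacing $a$ by $a^M$ does not change $G_j$ for $j\ge2$, because $\operatorname{Ad}a$ is unipotent. After passing to a residue class and changing the base point, we may therefore assume that $X$ is connected, $p(0)=0$, and $\Gamma$ is the stabilizer of $z$.

Write $a=a_0\gamma$ with $a_0\in G^0$ and $\gamma\in\Gamma$. Then $R^nz=g(n)\Gamma$, where $g(n)=a^n\gamma^{-n}\in G^0$ is adapted to the filtration $G^0,G^0,G_2,G_3,\dots$. In the same way, we may assume $v(n)=F(h(n)\Lambda_B)$, where $B$ is connected and simply connected and $h$ is adapted to a filtration with $B_{sd}=\{1\}$.

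*Step 1: the leading coefficients of $g$ are irrational.* Let $\mathfrak g_1=\operatorname{Lie}(G^0)$ and $\mathfrak g_j=\operatorname{Lie}(G_j)$ for $j\ge2$. Put $\sigma=\operatorname{Ad}\gamma$. Then
$$\mathfrak g_{j+1}=[\mathfrak g_1,\mathfrak g_j]+(\sigma-1)\mathfrak g_j.$$
Define
$$\mathfrak c_j=\mathfrak g_{j+1}+\sum_{0<i<j}[\mathfrak g_i,\mathfrak g_{j-i}],\qquad A_j=\mathfrak g_j/\mathfrak c_j .$$
The map $\sigma-1$ induces rational linear surjections $\partial:A_j\to A_{j+1}$. Let $\alpha\in A_1$ be the class of $\log a_0$. By ergodicity of the rotation $X^{(1)}$, every nonzero rational functional on $A_1$ is irrational at $\alpha$.

Write $\log g(n)=\sum_{j\ge1}n^j\xi_j$ with $\xi_j\in\mathfrak g_j$. We have $g(n+1)=a_0\,\gamma g(n)\gamma^{-1}$. Comparing coefficients of $n^{j-1}$ by the Baker–Campbell–Hausdorff formula gives $\xi_1\equiv\log a_0\pmod{\mathfrak c_1}$ and
$$j\,\xi_j\equiv(\sigma-1)\xi_{j-1}\pmod{\mathfrak c_j}\qquad(j\ge2).$$
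The class of $\xi_j$ in $A_j$ is thus $\partial^{j-1}\alpha/j!$. Since $\partial^{j-1}$ is rational and onto,
$$\eta(\xi_j)\notin\mathbb Q\quad\text{for every nonzero rational functional }\eta\text{ on }A_j.\tag{2.1}$$

*Step 2: substituting $p$.* The sequence $g\circ p$ is adapted to the filtration whose $r$-th Lie algebra is $\mathfrak g_{\lceil r/d\rceil}$ for $r\ge1$. For any sequence adapted to this filtration, let $t_j$ be the class in $A_j$ of the coefficient of $n^{jd}$ in its logarithm.

The map $t_j$ is a homomorphism, because all bracket terms of degree $jd$ in the Baker–Campbell–Hausdorff formula lie in $\mathfrak c_j$. Moreover, $t_j(g\circ p)$ is the class of $c^j\xi_j$, where $c\in\mathbb Q\setminus\{0\}$ is the leading coefficient of $p$.

Apply (D) to $(g(p(n)),h(n))$ in $H=G^0\times B$, with the product filtration. Let $\mathfrak m_j\subseteq\mathfrak g_j$ be the projection of $\operatorname{Lie}(H')\cap\operatorname{Lie}(H_{jd})$ to $\mathfrak g_1$. These subspaces are rational and satisfy $[\mathfrak m_i,\mathfrak m_j]\subseteq\mathfrak m_{i+j}$.

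Each $\mathfrak m_j$ maps onto $A_j$. Otherwise a nonzero rational functional $\eta$ on $A_j$ vanishes on its image. Apply $\eta\circ t_j$ to the first components of the factorization. The factors $g_0$ and $g'$ contribute zero, and $\rho$ contributes a rational number. This contradicts (2.1).

Hence $\mathfrak m_j+\mathfrak c_j=\mathfrak g_j$. Induction on $j$, using the bracket inclusions, gives $\mathfrak m_j+\mathfrak g_{j+1}=\mathfrak g_j$. In particular, $\mathfrak m_s=\mathfrak g_s$.

Since $B_{sd}$ is trivial, $H'$ contains the central subgroup $\exp(\mathfrak g_s)\times\{1\}$. Along each residue class modulo the period of $\rho$, the joint orbit is equidistributed for Haar measure on a translate of a closed $H'$-orbit. This measure is invariant under $\exp(\mathfrak g_s)\times\{1\}$, so $f\otimes\bar F$ has integral zero. ∎

**Corollary 2.3.** *Let $Z$ be a pro-nilsystem, $f\in C(Z)$, and $p$ an integer polynomial of degree $d\ge1$. If $D<(s+1)d$, then for every $z\in Z$,*
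$$\big(f-\mathbb E(f|Z^{(s)})\big)(R^{p(n)}z)\perp\mathcal N_D .$$

*Proof.* By uniform approximation we may assume that $f$ has finite level. Then $f-\mathbb E(f|Z^{(s)})$ is a finite sum of the differences $\mathbb E(f|Z^{(j)})-\mathbb E(f|Z^{(j-1)})$ with $j>s$. Apply Lemma 2.2 to each of them. ∎

We now consider a family $(Z_i,R_i,p_i)_{1\le i\le m}$, with $d_i=\deg p_i$. Say that it has *degree at most $D$* if $Z_i=Z_i^{(\lfloor D/d_i\rfloor)}$ for every $i$. In this case $F\circ\mathbf z\in\mathcal N_D$ for all $F\in C(Z)$, and hence
$$\lambda_{z,b}=\lambda_{z,P_Db}.\tag{2.2}$$

Suppose the family has degree at most $D$, where $D\ge1$. Let $K_i$ be the group $K^{(D/d_i)}$ of $Z_i$ if $d_i\mid D$, and the trivial group otherwise. Let $\pi_i:Z_i\to Z_i'=Z_i/K_i$ be the quotient map. The family $(Z_i')$ has degree at most $D-1$.

Fix $z$ and $b$. By (2.2), we may assume $b(n)=\beta(R_0^nz_0)$, where $\beta\ge0$ is continuous on an ergodic nilsystem $Z_0$ of step at most $D$. Adjoin $Z_0$ to the family, with $p_0(n)=n$. Its group $K_0$ is a torus.

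Write $\tilde{\mathbf z}(n)$ for the orbit in $\tilde Z=Z_0\times Z$, and $\tilde\lambda$ for its limiting distribution. Then $\lambda_{z,b}$ is the projection of $\beta\,\tilde\lambda$ to $Z$. The group $\prod_{i=0}^mK_i$ acts on $\tilde Z$. Define
$$\Delta=\Big\{\chi\in\bigoplus_{i=0}^m\widehat{K_i}:\ F\circ\tilde{\mathbf z}\in\mathcal N_{D-1}\text{ for every }F\in C(\tilde Z)\text{ of frequency }\chi\Big\}.$$
The following lemma is a form of the symbol calculus of Green, Tao and Ziegler [7]. Part (iii) is the key point.

**Lemma 2.4.**

*(i) The set $\Delta$ is a subgroup, and $\tilde\lambda$ is invariant under its annihilator $J=\Delta^\perp\subseteq\prod_{i=0}^mK_i$.*

*(ii) For each $0\le i\le m$, we have $\Delta\cap\widehat{K_i}=\{0\}$.*

*(iii) The subgroup $\Delta_*=\Delta\cap\bigoplus_{i=1}^m\widehat{K_i}$ does not depend on $z$ or $b$.*

*Proof.* Given $\chi=(\chi_i)$, choose finite-level unit vector functions $u_i$ of frequency $\chi_i$, taking $u_i=1$ when $\chi_i=0$. Put $u=\bigotimes u_i$ and $v=u\circ\tilde{\mathbf z}$.

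Functions of frequency zero give sequences in $\mathcal N_{D-1}$. Any $F$ of frequency $\chi$ can be written in terms of the components of $u$ as
$$F=\sum_\nu(F\,\overline{u^\nu})\,u^\nu,\tag{2.3}$$
and the coefficients have frequency zero. Thus $\chi\in\Delta$ exactly when the components of $v$ lie in $\mathcal N_{D-1}$. Taking tensor products and conjugates shows that $\Delta$ is a subgroup.

By Lemma 2.1, the matrices $v(n)v(n)^*$ and $v(n+1)v(n)^*$ have entries in $\mathcal N_{D-1}$. Put $w=P_{D-1}v$. Applying $P_{D-1}$ to $v=(vv^*)v$ gives $w=cv$, where $c=v^*w$ is a scalar sequence. Applying it to
$$v(n+1)=\big(v(n+1)v(n)^*\big)v(n)$$
gives $c(n+1)=c(n)$. So $c$ is constant.

If $c\ne0$, then $v=w/c$ and $\chi\in\Delta$. Therefore $\chi\notin\Delta$ implies $v\perp\mathcal N_{D-1}$. By (2.3), every $F$ of such a frequency has $\int F\,d\tilde\lambda=0$. Functions having a frequency span a dense subspace of $C(\tilde Z)$, which proves (i).

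For (ii), let $0\ne\chi\in\widehat{K_i}$. Lemma 2.2 gives $v\perp\mathcal N_{D-1}$, while $|v|=1$. Hence $\chi\notin\Delta$.

For (iii), suppose $\chi_0=0$, so that $v$ does not involve $b$. Let $v'$ be the sequence obtained from another base point $z'$. By Lemma 2.1, the entries of $v'v^*$ lie in $\mathcal N_{D-1}$. Since $v'=(v'v^*)v$, the components of $v'$ lie in $\mathcal N_{D-1}$ whenever those of $v$ do. The roles of $z$ and $z'$ are symmetric. ∎

We can now prove the weighted form of Theorem 1.2. As in Furstenberg's proof of multiple recurrence [4], we lift positivity through one compact extension at a time.

**Theorem 2.5.** *Let $Z_i,R_i,p_i,E_i$ be as in Theorem 1.2. There are conull sets $\Omega_i\subseteq Z_i$ such that*
$$\lambda_{z,b}(E_1\times\dots\times E_m)>0$$
*for every $z\in\prod_i(E_i\cap\Omega_i)$ and every weight $b$.*

*Proof.* We first treat families of degree at most $D$, by induction on $D$. Put $\varepsilon=1/(4m)$.

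**Step 1: degree zero.** Each $Z_i$ is an odometer. The action of $\mathbb Z$ extends continuously to the profinite integers $\widehat{\mathbb Z}$, and so does each $p_i$.

Let $\omega_{i,r}(y)$ be the probability that $R_i^{p_i(n)}y\notin E_i$ when $n$ is Haar distributed in $r!\,\widehat{\mathbb Z}$. Since $p_i(0)=0$ and translation is continuous in $L^1$, we have $\int_{E_i}\omega_{i,r}\,d\mu_i\to0$. Along one subsequence of $r$, therefore, $\omega_{i,r}\to0$ almost everywhere on $E_i$ for every $i$. This defines the sets $\Omega_i$.

By (2.2), we may assume that $b$ is periodic. For large $r$ in the subsequence,
$$\lambda_{z,b}\Big(\prod_iE_i\Big)\ge\frac{b(0)}{r!}\Big(1-\sum_i\omega_{i,r}(z_i)\Big)>0 .$$

**Step 2: the conull sets in degree $D\ge1$.** By Lemma 2.4(iii), the countable group
$$\Sigma=\Big(\bigoplus_{i=1}^m\widehat{K_i}\Big)\Big/\Delta_*$$
depends only on the family. By Lemma 2.4(ii), each $\widehat{K_i}$ with $i\ge1$ embeds in it. Fix finitely generated subgroups $V_1\subseteq V_2\subseteq\cdots$ with union $\Sigma$.

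Let $K_{i,r}\subseteq K_i$ be the annihilator of $\widehat{K_i}\cap V_r$. These groups decrease to the identity. Since $K_i$ is connected, $\mathbb T_{i,r}=K_i/K_{i,r}$ is a torus. Define
$$f_{i,r}(y)=\int_{K_{i,r}}1_{E_i}(\kappa y)\,d\kappa,\qquad W_{i,r}=\{f_{i,r}\le1-\varepsilon\}.$$
By the martingale theorem, $f_{i,r}\to1_{E_i}$ almost everywhere.

For each $i$ and $r$, cover $Z_i$ by finitely many *charts* $(O,\theta)$. Here $O$ is open and $K_i$-invariant, and $\theta:O\to\mathbb T_{i,r}$ is continuous and equivariant. To construct them, take a basis of $\widehat{K_i}\cap V_r$. For each basis character, choose a component of a unit vector function of that frequency. Let $O$ be the set where none of the chosen components vanishes, and let $\theta$ record their arguments.

For $w\in\pi_i(O)$, put
$$W(w)=\theta\big(W_{i,r}\cap\pi_i^{-1}\{w\}\big)\subseteq\mathbb T_{i,r}.$$
For an open ball $Q\subseteq\mathbb T_{i,r}$ with rational centre and radius, and a rational $\delta\in(0,1)$, consider the Borel set
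$$\big\{w\in\pi_i(O):\ |W(w)\cap2Q|\le\delta|Q|\big\}\subseteq Z_i'.\tag{2.4}$$
Here $|\cdot|$ is Haar measure and $2Q$ is the concentric ball of twice the radius. If the torus is a point, we take $Q$ to be that point. There are only countably many sets (2.4).

Let $\Omega_i$ consist of the points $z_i$ satisfying the following conditions.

1. We have $f_{i,r}(z_i)\to1_{E_i}(z_i)$.
2. For every $r$ and every chart with $z_i\in O\setminus W_{i,r}$, the set $W(\pi_iz_i)$ has Lebesgue density zero at $\theta(z_i)$.
3. The point $\pi_iz_i$ belongs to the conull set given by the induction hypothesis for each $m$-tuple of sets of the form (2.4).

Condition 2 holds almost everywhere by Fubini's theorem and the Lebesgue density theorem. So $\Omega_i$ is conull.

**Step 3: the inductive estimate.** Fix $z\in\prod(E_i\cap\Omega_i)$ and a weight $b$, and use the notation of Lemma 2.4. The dual group
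$$\widehat J=\Big(\bigoplus_{i=0}^m\widehat{K_i}\Big)\Big/\Delta$$
contains copies of $\Sigma$ and $\widehat{K_0}$. Their intersection is finitely generated, because $K_0$ is a torus. We can therefore fix $r$ such that
$$\widehat{K_0}\cap\Sigma\subseteq V_r,\qquad f_{i,r}(z_i)>1-\varepsilon\quad(1\le i\le m).$$
The first condition implies $(V_r+\widehat{K_0})\cap\Sigma=V_r$.

Let $J'\subseteq J$ be the annihilator of $V_r+\widehat{K_0}$. By duality:

- $J/J'$ is a compact abelian Lie group;
- $J$ projects onto every $K_i$;
- $J'$ projects trivially to $K_0$, and onto $K_{i,r}$ for $i\ge1$.

In particular, the induced homomorphisms $J/J'\to\mathbb T_{i,r}$ are onto.

For small $t>0$, let $\nu_t$ be Haar measure on $J$ conditioned on the preimage of the ball of radius $t$ about the identity of $J/J'$. Put $e_i=\dim\mathbb T_{i,r}$. There is a constant $C$, independent of $t$, with the following properties.

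- The image of $\nu_t$ in $K_0$ is supported in the ball of radius $Ct$.
- For $i\ge1$, its image in $K_i$ is $K_{i,r}$-invariant.
- For $i\ge1$, its image in $\mathbb T_{i,r}$ is supported in the ball of radius $Ct$ and has density at most $Ct^{-e_i}$.

The last statement holds because, near the identity, this measure is the image of normalized Lebesgue measure on a ball under a fixed linear surjection.

Choose a chart $(O_i,\theta_i)$ containing $z_i$. Choose a rational ball $Q_i\ni\theta_i(z_i)$ of radius between $Ct$ and $2Ct$. We can fix a rational $\delta\in(0,1)$, independent of $t$, such that
$$Ct^{-e_i}\,\delta|Q_i|\le\varepsilon\qquad(1\le i\le m).$$
Let $E_i'$ be the corresponding set (2.4). By condition 2, we have $\pi_iz_i\in E_i'$ once $t$ is small enough. Fix such a $t$, also small enough that
$$\beta(\kappa_0y_0)\ge\varphi_0(y_0):=\max\{\beta(y_0)-\beta(z_0)/2,\ 0\}$$
for all $y_0\in Z_0$ and all $\kappa$ in the support of $\nu_t$.

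Suppose $y_i\in O_i$, $\theta_i(y_i)\in Q_i$ and $\pi_iy_i\in E_i'$. Then $\theta_i(\kappa_iy_i)\in2Q_i$ for $\nu_t$-almost every $\kappa$. The density bound and (2.4) give $\nu_t\{\kappa:\kappa_iy_i\in W_{i,r}\}\le\varepsilon$. Using $K_{i,r}$-invariance, we obtain
$$\nu_t\{\kappa:\kappa_iy_i\notin E_i\}=\int\big(1-f_{i,r}(\kappa_iy_i)\big)\,d\nu_t(\kappa)\le2\varepsilon.\tag{2.5}$$

For $i\ge1$, choose a finite-level function $0\le\varphi_i\le1$ that is positive at $z_i$ and supported in $\{y\in O_i:\theta_i(y)\in Q_i\}$. Since $\tilde\lambda$ is $J$-invariant and $2m\varepsilon=1/2$, inequality (2.5) and a union bound give
$$
\begin{aligned}
\lambda_{z,b}\Big(\prod_iE_i\Big)
&=\iint\beta(\kappa_0y_0)\prod_{i=1}^m1_{E_i}(\kappa_iy_i)\,d\nu_t(\kappa)\,d\tilde\lambda(y)\\
&\ge\frac12\int\varphi_0(y_0)\prod_{i=1}^m\varphi_i(y_i)\,1_{E_i'}(\pi_iy_i)\,d\tilde\lambda(y)\\
&=\frac12\,\lambda_{z',b'}\Big(\prod_iE_i'\Big),
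\end{aligned}
$$
where
$$z'=(\pi_iz_i)_{i=1}^m,\qquad b'(n)=\prod_{i=0}^m\varphi_i(R_i^{p_i(n)}z_i).$$
The sequence $b'$ is a weight, by (C) and the fact that $p_i(0)=0$. The last expression is positive by condition 3. This completes the induction.

**Step 4: arbitrary pro-nilsystems.** Let $\pi_{i,D}$ be the projection of $Z_i$ onto $Z_i^{(\lfloor D/d_i\rfloor)}$. Let $g_{i,D}(w)$ be the Haar measure of $E_i$ in the fibre over $w$, and put $E_{i,D}=\{g_{i,D}>1-\varepsilon\}$.

Let $\Omega_i$ be the set of $z_i$ such that $g_{i,D}(\pi_{i,D}z_i)\to1_{E_i}(z_i)$ and, for every $D$, the point $\pi_{i,D}z_i$ lies in the conull set already obtained for the sets $E_{1,D},\dots,E_{m,D}$. By the martingale theorem, $\Omega_i$ is conull.

Given $z$ and $b$, choose $D$ so large that $b\in\mathcal N_D$ and $\pi_{i,D}z_i\in E_{i,D}$ for every $i$. Write $\pi_D=(\pi_{i,D})_i$. If $h$ is continuous on $\pi_D(Z)$, then $b\cdot h\circ\pi_D\circ\mathbf z\in\mathcal N_D$.

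Corollary 2.3 now shows that, under $\lambda_{z,b}$, the conditional law of $y_i$ given $\pi_Dy$ is Haar measure on the fibre over $\pi_{i,D}y_i$. A union bound yields
$$\lambda_{z,b}\Big(\prod_iE_i\Big)\ge(1-m\varepsilon)\,\lambda_{\pi_Dz,b}\Big(\prod_iE_{i,D}\Big)>0.\qquad∎$$

## 3. Applications to recurrence in measure preserving systems

### 3.1. Preliminary results

The reduction to pro-nilsystems uses three known results.

**Theorem 3.1** (Host–Kra [8], Leibman [15]). *Let $R$ be ergodic, and let $P_1,\dots,P_r:\mathbb Z^t\to\mathbb Z$ be nonconstant polynomials with nonconstant pairwise differences. For bounded $h_1,\dots,h_r$, the averages of $\prod_jh_j\circ R^{P_j(n)}$ converge in $L^2$ along every Følner sequence in $\mathbb Z^t$. The limit is zero if some $h_j$ is orthogonal to $\mathcal Z_\infty(R)$.*

**Lemma 3.2** ([3, Proposition 2.1 and the proof of Lemma 2.3]). *Let $(\xi_h,\zeta_h)_{h\in\mathbb Z}$ be a bounded stationary process with real coordinates, such that $(\xi_h)$ has zero entropy. If $\mathbb E(\zeta_0\mid\zeta_h,\ h\ge h_0)=0$ for some $h_0$, then $\mathbb E(\xi_0\zeta_0)=0$.*

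Indeed, $\zeta_0$ is orthogonal to the tail of $(\zeta_h)$, and hence to the Pinsker factor of that process.

**Theorem 3.3** (Host–Kra [9, Corollary 2.14]). *Let $(I_N)$ be intervals with lengths tending to infinity. Let $a$ be a bounded real sequence for which all the limits*
$$C(h)=\lim_N\mathbb E_{n\in I_N}\prod_{\omega\in\{0,1\}^{D+1}}a(n+\omega\cdot h),\qquad h\in\mathbb Z^{D+1},$$
*exist. Then $\lim_H\mathbb E_{h\in[0,H)^{D+1}}C(h)$ exists and is nonnegative. If it is zero, then $\mathbb E_{n\in I_N}a(n)v(n)\to0$ for every $v\in\mathcal N_D$.*

### 3.2. Main results

The following reduction uses the disjointness argument of Frantzikinakis and Host [3]; see also [11]. We include a proof because we need it along arbitrary intervals.

**Proposition 3.4.** *Let $T,S,c_i,q_j$ be as in Theorem 1.6, with the $c_i$ distinct and the $q_j$ distinct. For bounded real $f_i,g_j$, put*
$$F_n=\prod_if_i\circ T^{c_in},\qquad G_n=\prod_jg_j\circ S^{q_j(n)}.$$
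*Suppose some $g_j$ is orthogonal to $\mathcal Z_\infty(S)$, or some $f_i$ is orthogonal to $\mathcal Z_\infty(T)$. Then $\mathbb E_{n\in I_N}F_nG_n\to0$ in $L^2(\mu)$ for all intervals $I_N$ with lengths tending to infinity.*

*Proof.* The averages are bounded, so it suffices to prove convergence in $L^1$. It also suffices to show that every subsequence has a further subsequence tending to zero.

*Case 1: $g_1\perp\mathcal Z_\infty(S)$.* Let $\phi_N(x)$ be the sign of $\mathbb E_{n\in I_N}F_n(x)G_n(x)$. Choose $(x,n)$ at random in $X\times I_N$, and consider the processes
$$\xi_h=\phi_N(x)F_{n+h}(x),\qquad\zeta_h=G_{n+h}(x).$$
Along a subsequence, their joint laws converge to a stationary law. Under this law, $\mathbb E(\xi_0\zeta_0)$ is the limit of the $L^1$ norms of our averages.

The limiting process $(\xi_h)$ is a factor of a joining of the processes $(f_i\circ T^{c_ih})_h$ with a process that is constant in $h$. It therefore has zero entropy.

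Since $\deg q_j\ge2$, the polynomial $q_j(n+h)-q_1(n)$ is constant in $n$ for at most one $h$. Choose $h_0\ge1$ larger than all these exceptional values. Also, $q_j-q_1$ is nonconstant for $j\ne1$.

For any $h_1,\dots,h_r\ge h_0$, expand $G_nG_{n+h_1}\cdots G_{n+h_r}$ and merge factors whose exponents differ by a constant. The factor $g_1\circ S^{q_1(n)}$ is not merged with any other. Theorem 3.1 gives $\mathbb E(\zeta_0\zeta_{h_1}\cdots\zeta_{h_r})=0$, including when $r=0$. Thus $\mathbb E(\zeta_0\mid\zeta_h,\ h\ge h_0)=0$, and Lemma 3.2 applies.

*Case 2: $f_1\perp\mathcal Z_\infty(T)$.* By Case 1 and $L^2$ approximation, we may assume that each $g_j$ is a finite-level function on a pro-nilsystem model of $\mathcal Z_\infty(S)$. There is then a fixed $D\ge1$ such that $(G_n(x))_n\in\mathcal N_D$ for almost every $x$.

By Theorem 3.1 and a diagonal argument, we may pass to a subsequence along which all the correlations $C_x(h)$ of $(F_n(x))_n$ exist for almost every $x$. The linear forms
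$$c_i(n+\omega\cdot h),\qquad1\le i\le k,\quad\omega\in\{0,1\}^{D+1},$$
in the variables $(n,h)$ are nonzero and pairwise distinct. Apply Theorem 3.1 along $I_{N(H)}\times[0,H)^{D+1}$, with $N(H)$ growing sufficiently fast. This gives
$$\int\lim_H\mathbb E_{h\in[0,H)^{D+1}}C_x(h)\,d\mu(x)=0 .$$
The integrand is nonnegative, so it vanishes almost everywhere. Theorem 3.3 and bounded convergence finish the proof. ∎

**Lemma 3.5.** *Let $Z_i,R_i,p_i$ be as in Theorem 1.2, and let $\psi_i:(X,\mu)\to(Z_i,\mu_i)$ be any measure preserving maps. Put $\psi=(\psi_i)_i$. For bounded Borel functions $h_i$,*
$$\mathbb E_{M<n\le N}\prod_ih_i\big(R_i^{p_i(n)}\psi_i(x)\big)\longrightarrow\Phi(x):=\int\bigotimes_ih_i\,d\lambda_{\psi(x),1}$$
*in $L^2(\mu)$ as $N-M\to\infty$. If every $h_i\ge0$, then $\Phi(x)>0$ for almost every $x$ at which all the $h_i(\psi_i(x))$ are positive.*

*Proof.* For continuous $h_i$, convergence holds at every $x$. By invariance of $\mu_i$, the $i$-th marginal of $\int\lambda_{\psi(x),1}\,d\mu(x)$ is $\mu_i$. Consequently, on uniformly bounded families of functions, both the averages and $\Phi$ depend continuously on $h_i\in L^2(\mu_i)$, uniformly in $M$ and $N$. Approximation proves the first assertion.

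For the second, apply Theorem 1.2 with $E_i=\{h_i>0\}$. For almost every $x$, we have $\psi_i(x)\in\Omega_i$ for all $i$. ∎

*Proof of Theorem 1.6.* Discard repetitions among the $c_i$ and among the $q_j$. Put
$$f=\mathbb E(1_A|\mathcal Z_\infty(T)),\qquad g=\mathbb E(1_A|\mathcal Z_\infty(S)).$$
Both functions are nonnegative, and both are positive almost everywhere on $A$. By Proposition 3.4, the averages in (i) have the same limiting behaviour as
$$\mathbb E_{M<n\le N}\prod_if(T^{c_in}x)\prod_jg(S^{q_j(n)}x).$$

Apply Lemma 3.5 to $k$ copies of a pro-nilsystem model of $\mathcal Z_\infty(T)$, with polynomials $c_in$, and $l$ copies of a model of $\mathcal Z_\infty(S)$, with polynomials $q_j$. Take the $\psi_i$ to be the factor maps. This proves (i).

Integrating over $A$ shows that the limit in (ii) is positive. If $\delta$ is half of this limit, then every sufficiently long interval contains an $n$ for which the measure of the intersection exceeds $\delta$. ∎

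*Proof of Theorem 1.7.* Discard any zero polynomials. Apply Lemma 3.5 with $\psi_i$ an isomorphism from $T_i$ to a pro-nilsystem and $h_i=1_A\circ\psi_i^{-1}$. Integrate over $A$. ∎

## References

[1] V. Bergelson and A. Leibman, Polynomial extensions of van der Waerden's and Szemerédi's theorems, *J. Amer. Math. Soc.* 9 (1996).

[2] J. Dieudonné, Sur un théorème de Jessen, *Fund. Math.* 37 (1950).

[3] N. Frantzikinakis and B. Host, Multiple recurrence and convergence without commutativity, *J. London Math. Soc.* 107 (2023); arXiv:2111.01518.

[4] H. Furstenberg, *Recurrence in Ergodic Theory and Combinatorial Number Theory*, Princeton University Press, 1981.

[5] B. Green and T. Tao, The quantitative behaviour of polynomial orbits on nilmanifolds, *Ann. of Math.* 175 (2012).

[6] B. Green and T. Tao, An arithmetic regularity lemma, an associated counting lemma, and applications, in *An Irregular Mind*, Bolyai Soc. Math. Stud. 21, 2010.

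[7] B. Green, T. Tao and T. Ziegler, An inverse theorem for the Gowers $U^{s+1}[N]$-norm, *Ann. of Math.* 176 (2012).

[8] B. Host and B. Kra, Convergence of polynomial ergodic averages, *Israel J. Math.* 149 (2005).

[9] B. Host and B. Kra, Uniformity seminorms on $\ell^\infty$ and applications, *J. Anal. Math.* 108 (2009).

[10] B. Host and B. Kra, *Nilpotent Structures in Ergodic Theory*, American Mathematical Society, 2018.

[11] W. Huang, S. Shao and X. Ye, Polynomial Furstenberg joinings and its applications, arXiv:2301.07881.

[12] W. Huang, S. Shao and X. Ye, Multiple recurrence without commutativity, arXiv:2409.07979.

[13] Z. Kosloff and S. Sanadhya, Counterexamples to double recurrence for non-commuting deterministic transformations, arXiv:2507.15528.

[14] A. Leibman, Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold, *Ergodic Theory Dynam. Systems* 25 (2005).

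[15] A. Leibman, Convergence of multiple ergodic averages along polynomials of several variables, *Israel J. Math.* 146 (2005).
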